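# Every expression in sums, products and powers determines its finite ordered set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farley and Grätzer proved that a finite ordered set $A$ is determined by the ordered set $A^A$ of its isotone self-maps. They asked whether every exponential term determines $A$, and whether $A$ can be computed from $A^A$ in polynomial time. We answer both questions affirmatively, in stronger forms. Every term built from one variable by disjoint sum, direct product and exponentiation is injective on isomorphism types of finite ordered sets. For every fixed exponential term $t$, the ordered set $A$ can be computed from $t(A)$ in polynomial time.

## 1. Introduction

Ordered sets (*posets*) are finite and nonempty unless stated otherwise. Birkhoff's arithmetic [2] has three operations: the disjoint sum $X+Y$, the direct product $X\times Y$, and the power $X^Y$, which is the set of isotone maps $Y\to X$ ordered pointwise.

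A *term* is an expression built from a variable $x$ and the one-element poset $1$ by these operations. An *exponential term* uses only $x$ and exponentiation. A term $t$ is *reconstructing* if $t(A)\cong t(B)$ implies $A\cong B$.

### Previous results

Duffus [3] asked whether $x^x$ is reconstructing. Duffus and Wille [6] proved the implication when $A$ and $B$ are connected, and Farley [7] proved it when one of them is.

Farley and Grätzer [8] settled the question. They also treated a recursive family of exponential terms, and all exponential terms with at most four occurrences of $x$. Two shorter proofs for $x^x$ appear in Grätzer [11].

The strongest results we know are in Grätzer's monograph [10]. It proves reconstruction for:

- exponential terms with at most twelve occurrences of $x$;
- some further infinite families of exponential terms;
- all exponential terms, provided one of the two posets has only contractible components.

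Farley and Grätzer [8, §8] ask two questions. Is every exponential term reconstructing? Can $A$ be computed from $A^A$ in polynomial time?

### New results

Call a term *admissible* if, in each subterm $s^t$, the base $s$ contains $x$ whenever the exponent $t$ does. Every term that does not use the constant $1$ is admissible.

**Theorem A.** *Every admissible term containing $x$ is reconstructing. In particular, every term built from $x$ by sums, products and powers is reconstructing.*

Admissibility cannot simply be dropped, since $(1+1)^A$ depends only on the number of components of $A$.

**Theorem B.** *For each fixed exponential term $t$ there is a deterministic algorithm with the following property. Given the order relation of an $N$-element poset promised to be isomorphic to $t(A)$ for some $A$, it constructs a poset isomorphic to $A$ in time polynomial in $N$.*

### Method

The proofs in [8, 11] apply a logarithm to intervals of maximum height. Applied to a sum, such a logarithm sees only the highest summands, and these need not be the same summands for $A$ and for $B$.

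We use a derivation instead. In suitable coordinates on the ring of finite posets, exponentiation by a connected poset just renames the variables. Differentiating a relation between term values then removes one level of exponentiation and keeps every summand that contains $x$. We repeat this until one level remains, and finish by comparing degrees. That last step adapts the height-decrease idea of [8].

### Structural results used

Let $\mathcal M$ be the monoid of isomorphism types of connected posets under direct product. Let $\mathcal I\subset\mathcal M$ consist of the directly indecomposable types with more than one element. The height $h(X)$ is the largest value of $|C|-1$ over chains $C\subseteq X$. For connected $E$ and $F$, let $C(E,F)$ be the component of $E^F$ containing the constant maps.

Theorem A uses only the elementary laws of exponents and the following three facts.

**(F1)** $\mathcal M$ is the free commutative monoid on $\mathcal I$ (Hashimoto [12]).

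**(F2)** We have $h(X\times Y)=h(X)+h(Y)$ and $h(X^Y)=|Y|\,h(X)$. If $Y$ is connected, the endpoints of every interval of maximum height in $X^Y$ are constant maps. (See [4] and [13, Lemma 2.3]. Short proofs are in [11, §2.1].)

**(F3)** There is a set $\mathcal E\subseteq\mathcal I$ such that $(E,F)\mapsto C(E,F)$ is a bijection $\mathcal E\times\mathcal M\to\mathcal I$. (This normal form is due to McKenzie [13, 14] and Farley [7, Lemma 9]. It is restated in [8, Lemma 4].)

## 2. The ring of finite posets

From now on we identify isomorphic posets. Let $\Lambda=\mathbb Z[\mathcal M]$. By (F1), this is the polynomial ring on $\mathcal I$. A poset is identified with the sum of its components. The posets, together with the empty poset $0$, form the set $\mathcal P$ of elements with nonnegative coefficients. The antichains are the positive integers.

A *coefficient ring* is an integral domain $R$ of characteristic zero. We also work in the domain $R[\mathcal M]\supseteq\Lambda$.

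Let $\mathcal M_n$ be the submonoid generated by the $D\in\mathcal I$ with $h(D)\le n$. Thus $\mathcal M_0=\{1\}$. The *rank* $\operatorname{rk}f$ of $f\in R[\mathcal M]$ is the least $n\ge0$ with $f\in R[\mathcal M_n]$. A variable occurring in a factor of a nonzero polynomial occurs in that polynomial, so
$$\operatorname{rk}(fg)=\max(\operatorname{rk}f,\operatorname{rk}g)\qquad(f,g\ne0).\tag{1}$$

### 2.1. Coordinates

For connected $Y$, the map $X\mapsto X^Y$ preserves sums, products and $1$. It therefore extends to an $R$-algebra endomorphism $\psi_Y$ of $R[\mathcal M]$. For a poset $X$ and $Z=\sum m_YY\in\mathcal P$, we have
$$X^Z=\prod_Y\psi_Y(X)^{m_Y}.\tag{2}$$

For $E\in\mathcal E$ and $F\in\mathcal M$, put $y_{E,F}=E^F\in\Lambda$. This is the whole power, not just one component.

**Lemma 1.** *The $y_{E,F}$ are algebraically independent over $R$. Those with $|F|\,h(E)\le n$ generate $R[\mathcal M_n]$. Moreover, $\psi_Y(y_{E,F})=y_{E,FY}$.*

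*Proof.* Let $D=C(E,F)$. By (F2), $h(D)=|F|\,h(E)$, and every other component of $E^F$ has smaller height. Hence $y_{E,F}-D\in\mathbb Z[\mathcal M_{h(D)-1}]$.

The ring $R[\mathcal M_n]$ is the polynomial ring over $R[\mathcal M_{n-1}]$ in the $D\in\mathcal I$ of height $n$. By (F3), the $y_{E,F}$ with $|F|\,h(E)=n$ are obtained by translating these variables by elements of $R[\mathcal M_{n-1}]$. Induction on $n$ gives the first two assertions. The last is the law $(E^F)^Y=E^{F\times Y}$. ∎

Thus $\psi_Y$ is an injective renaming of the variables $y_{E,F}$. Since $\operatorname{rk}F\le h(F)<|F|\le|F|\,h(E)$, Lemma 1 also gives
$$y_{E,F}\text{ occurs in }f\quad\Longrightarrow\quad\operatorname{rk}F<\operatorname{rk}f.\tag{3}$$

### 2.2. An order and a degree

We make $\Lambda$ an ordered ring. (A different ring order is used in [10].) Order $\mathcal I$ linearly, with types of smaller height first. Compare two members of $\mathcal M$ by their exponents at the greatest $D\in\mathcal I$ where the exponents differ. Call a nonzero $f\in\Lambda$ positive if the greatest member of $\mathcal M$ occurring in it has a positive coefficient.

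Every poset is positive. If $f>0$ and $\operatorname{rk}g<\operatorname{rk}f$, then $f-g$ has the same leading term as $f$, so $g<f$. Consequently,
$$0\le g\le f\quad\Longrightarrow\quad\operatorname{rk}g\le\operatorname{rk}f.\tag{4}$$
It also follows that a poset of positive height exceeds every integer.

Give the monomial $y_{E_1,F_1}\cdots y_{E_k,F_k}$ the degree $F_1+\dots+F_k\in\mathcal P$. For nonzero $f\in R[\mathcal M]$, let $\ell(f)$ be the greatest degree of a $y$-monomial occurring in $f$.

**Lemma 2.** *Let $f,g\in R[\mathcal M]$ be nonzero.*

1. *$\ell(fg)=\ell(f)+\ell(g)$. If $\ell(f)\ne\ell(g)$, then $\ell(f\pm g)=\max(\ell(f),\ell(g))$.*
2. *$\ell(X^Z)=Z\,\ell(X)$ for every poset $X$ and every $Z\in\mathcal P$.*
3. *If $f\in R$, then $\ell(f)=0$. Otherwise $\ell(f)>0$ and $\operatorname{rk}\ell(f)<\operatorname{rk}f$.*
4. *If $y_{E,F}$ occurs in $f$, then $\operatorname{rk}F\le\operatorname{rk}\ell(f)$.*

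*Proof.* Part 1 holds for every weighted degree on a polynomial ring over a domain. Since $\psi_Y$ renames variables injectively and $Y>0$, we have $\ell(\psi_Yf)=Y\ell(f)$. With (2), this gives part 2. Part 3 follows from (3). Part 4 follows from $0<F\le\ell(f)$ and (4). ∎

### 2.3. A grading

We next construct a grading in which every $\psi_Y$ is the identity to leading order. Its values are called *weights*, to distinguish them from the degree $\ell$.

**Lemma 3.** *Let $A,B\in\Lambda\setminus\mathbb Z$. The ring $\Lambda$ has a grading by rational weights such that:*

1. *if $f$ is homogeneous of weight $w$ and $Y\in\mathcal M$, then $\psi_Yf-f$ has only terms of weight less than $w$;*
2. *$A$ and $B$ have only terms of weight at most $0$, and at least one of their weight-zero parts $A_0,B_0$ is not an integer.*

*Proof.* The finite products $m=\prod_{D\in\mathcal I}(D-1)^{k_D}$ form a $\mathbb Z$-basis of $\Lambda$. Put $\|m\|=\sum k_D$.

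For $E\in\mathcal E$, let $\eta_E:\Lambda\to\Lambda$ be the additive map sending each $F\in\mathcal M$ to $y_{E,F}$. Put $u_{E,m}=\eta_E(m)$. The $u_{E,m}$ and the $y_{E,F}$ are bases of the same free abelian group. So the $u_{E,m}$ are also free polynomial generators of $\Lambda$.

Give $u_{E,m}$ the weight $\theta-\|m\|$, with $\theta$ to be chosen. For $Y\in\mathcal M$, the element $Ym-m$ is a combination of basis elements $m'$ with $\|m'\|>\|m\|$. Since $\psi_Y(u_{E,m})=\eta_E(Ym)$, assertion 1 holds for the generators. It follows for all homogeneous elements.

A nonconstant monomial $u_{E_1,m_1}\cdots u_{E_k,m_k}$ has weight
$$k\Bigl(\theta-\frac{\|m_1\|+\dots+\|m_k\|}{k}\Bigr).$$
Choose $\theta$ to be the least value of the displayed average over all nonconstant monomials occurring in $A$ or $B$. Then assertion 2 holds. ∎

The grading extends to $R[\mathcal M]$, with $R$ in weight zero.

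## 3. Terms and their derivatives

The *depth* $d(s)$ of an admissible term is $0$ if $s$ does not contain $x$. For terms containing $x$, put
$$d(x)=1,\qquad d(s+t)=d(s\times t)=\max(d(s),d(t)),\qquad d(s^t)=\max(d(s),d(t)+1).$$

Write $\mathbb N=\{0,1,2,\dots\}$. A term of depth $0$ has a fixed positive integer as its value. A term of depth $1$ acts on posets as a nonconstant polynomial with coefficients in $\mathbb N$.

Define a finite set $s'$ of admissible terms by
$$1'=\varnothing,\qquad x'=\{1\},\qquad(s+t)'=(s\times t)'=s'\cup t',\qquad(s^t)'=\{t\times v:v\in s'\}.$$
For example, if factors $1$ are omitted, then $(x^{x^x+x}+x^{x\times x})'=\{x^x+x,\ x\times x\}$.

For a finite set $\mathcal U$ of admissible terms, let $\mathcal U'=\bigcup_{u\in\mathcal U}u'$. If $\mathcal U\neq\varnothing$, let $d(\mathcal U)$ be the greatest depth of a member.

By induction, $s'$ is empty exactly when $d(s)=0$, and otherwise $d(s')=d(s)-1$. For a power containing $x$, admissibility gives $s'\ne\varnothing$, and the induction step is $\max(d(t),d(s)-1)=d(s^t)-1$. Therefore
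$$d(\mathcal U')=d(\mathcal U)-1\qquad\text{if }d(\mathcal U)\ge1.\tag{5}$$

### 3.1. Expansions

Take new indeterminates $z_Y$, one for each $Y\in\mathcal M$, and let $\psi_Y$ act on $R[z]$ by $z_W\mapsto z_{YW}$. For $T\in R[z]$ and a poset $A$, let $T|_A\in R[\mathcal M]$ be the result of substituting $A^Y$ for each $z_Y$.

Give the monomial $\prod z_Y^{m_Y}$ the degree $Z=\sum m_YY\in\mathcal P$. Its value at $A$ is $A^Z$. For $T\ne0$, let $\deg T$ be the greatest degree of a monomial of $T$. Distinct monomials have distinct degrees, so Lemma 2 gives
$$T|_A\ne0\quad\text{and}\quad\ell(T|_A)=\ell(A)\deg T\qquad(T\ne0,\ h(A)>0).\tag{6}$$

For an admissible term $s$, define its *expansion* $s_A\in\mathbb N[z]$ by
$$1_A=1,\qquad x_A=z_1,\qquad(s+t)_A=s_A+t_A,\qquad(s\times t)_A=s_At_A,$$
$$(s^t)_A=\prod_Y\psi_Y(s_A)^{m_Y},\qquad\text{where }t(A)=\sum_Ym_YY.$$
By induction and (2), $s_A\neq0$ and $s_A|_A=s(A)$. By admissibility, $s_A$ is nonconstant exactly when $s$ contains $x$.

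**Lemma 4.** *For each admissible $s$ with $d(s)\le2$ there is a polynomial $p_s\in\mathbb N[\xi]$ such that $\deg s_A=p_s(A)$ for all $A$ of positive height. It is nonconstant exactly when $d(s)=2$.*

*Proof.* Order $\mathbb N[\xi]$ by eventual dominance. Since $A$ exceeds every integer, evaluation at $A$ preserves this order. Put
$$p_1=0,\qquad p_x=1,\qquad p_{s+t}=\max(p_s,p_t),\qquad p_{s\times t}=p_s+p_t.$$
The rule for sums is correct because expansions have nonnegative coefficients.

If $d(s^t)\le2$, then $d(t)\le1$, so $t$ acts as a nonzero polynomial $q_t\in\mathbb N[\xi]$. As $\deg(s^t)_A=t(A)\deg s_A$, we put $p_{s^t}=q_tp_s$.

By induction, $p_s$ is zero in depth $0$, a positive constant in depth $1$, and nonconstant in depth $2$. ∎

### 3.2. The gradient

For $T\in R[z]$, let $\overline T\in R[\xi]$ be obtained by setting every $z_Y$ equal to $\xi$. Define
$$\nabla T=\sum_{Y\in\mathcal M}\overline{\partial T/\partial z_Y}\;Y\ \in\ R[\xi][\mathcal M].$$

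**Lemma 5.** *For every admissible $s$ and every poset $A$, there are nonzero polynomials $c_v\in\mathbb N[\xi]$ such that*
$$\nabla s_A=\sum_{v\in s'}c_v(\xi)\,v(A).$$

*Proof.* The map $\nabla$ is additive and satisfies
$$\nabla1=0,\qquad\nabla z_1=1,\qquad\nabla(T_1T_2)=\overline{T_2}\,\nabla T_1+\overline{T_1}\,\nabla T_2,\qquad\nabla(\psi_YT)=Y\,\nabla T.$$
Also $\overline{\psi_YT}=\overline T$. If $t(A)$ has $k$ components, these rules give
$$\nabla(s^t)_A=\overline{s_A}^{\,k-1}\;t(A)\,\nabla s_A.$$
Every $\overline{s_A}$ is a nonzero member of $\mathbb N[\xi]$, so the lemma follows by induction. ∎

The coefficients $c_v$ depend on $A$, but the set $s'$ does not.

## 4. Proof of Theorem A

We prove the following statement, which is also needed for Theorem B.

**Proposition 6.** *Let $t$ be admissible with $d(t)\ge2$, and let $A$ and $B$ have positive height. If $t(A)=c\,t(B)$ in $\mathbb Q[\mathcal M]$ for some nonzero rational $c$, then $A=B$.*

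Fix such $t,A,B,c$. Put $a=\ell(A)$ and $b=\ell(B)$. Both are positive. By symmetry we may assume
$$n:=\operatorname{rk}b\ge\operatorname{rk}a.$$
By part 4 of Lemma 2,
$$F\in\mathcal M_n\quad\text{whenever }y_{E,F}\text{ occurs in }A\text{ or }B.\tag{7}$$
If an admissible term $v$ contains $x$, then $\ell(v(B))=b\deg v_B$ is a nonzero multiple of $b$. By (1) and part 3 of Lemma 2,
$$\operatorname{rk}v(B)>n.\tag{8}$$

Fix the grading given by Lemma 3 for $A$ and $B$. For $Y\in\mathcal M$, the element $A^Y$ is $A_0$ plus terms of negative weight. Hence, for every $T\in R[z]$,
$$T|_A=\overline T(A_0)+\text{terms of negative weight},\tag{9}$$
and likewise for $B$.

In particular, $\overline{t_A}(A_0)=c\,\overline{t_B}(B_0)$. Both $\overline{t_A}$ and $\overline{t_B}$ are nonconstant polynomials, and at least one of $A_0,B_0$ is nonconstant. Therefore both $A_0$ and $B_0$ are nonconstant. As elements of $R[\mathcal M]$, each of them is then transcendental over any coefficient ring $R$.

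A *cone* in $R$ is a subset that contains $1$, omits $0$, and is closed under addition and multiplication.

**Definition.** A finite nonempty set $\mathcal U$ of admissible terms is *linked* if there are

- a coefficient ring $R$ and cones $\Gamma,\Delta\subset R$,
- elements $\lambda_u\in\Gamma$ and $\mu_u\in\Delta$ for $u\in\mathcal U$, and
- nonzero elements $\alpha,\beta\in R[\mathcal M_n]$,

such that
$$\gamma:=\alpha\sum_{u\in\mathcal U}\lambda_u\,u(A)-\beta\sum_{u\in\mathcal U}\mu_u\,u(B)\ \in\ R[\mathcal M_n].\tag{10}$$

Given these data, write
$$T=\sum_u\lambda_uu_A,\qquad T^*=\sum_u\mu_uu_B,\qquad f=T|_A,\qquad g=T^*|_B.$$
Then $\gamma=\alpha f-\beta g$. No monomials cancel in the sums defining $T$ and $T^*$. Their nonzero coefficients lie in $\Gamma$ and $\Delta$, respectively.

### 4.1. Descent

**Lemma 7.** *If $\mathcal U$ is linked and $d(\mathcal U)\ge2$, then $\mathcal U'$ is linked.*

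*Proof.* **Step 1: a new coefficient ring.** Let $\widehat R=R[\mathcal M]$, and form $\widehat R[\mathcal M]$ with a new copy of $\mathcal M$. Write its elements as $\sum_Fr_F\langle F\rangle$ with $r_F\in\widehat R$. For $Z=\sum m_YY\in\Lambda$, put $\langle Z\rangle=\sum m_Y\langle Y\rangle$.

Grade $\widehat R[\mathcal M]$ by the weights of the coefficients $r_F$, giving every $\langle F\rangle$ weight zero. For $\varphi\ne0$, let $\operatorname{in}\varphi$ be its homogeneous part of greatest weight. This operation is multiplicative, since the ring is a domain.

Call an element *low* if it belongs to the subring $\widehat R[\mathcal M_n]$. All scalars from $\widehat R$ are low. The homogeneous parts of a low element are low. By (1), a product of nonzero elements is low only if every factor is.

Let $\widehat\Gamma\subset\widehat R$ consist of the values at $A_0$ of the nonzero polynomials with coefficients in $\Gamma\cup\{0\}$. It is a cone because $A_0$ is transcendental over $R$. Define the cone $\widehat\Delta$ in the same way from $\Delta$ and $B_0$.

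Substitute $\xi=A_0$ in $\nabla T$ and $\xi=B_0$ in $\nabla T^*$. By Lemma 5, we obtain
$$\widehat f:=\sum_Y\overline{\partial T/\partial z_Y}(A_0)\,\langle Y\rangle=\sum_{v\in\mathcal U'}\widehat\lambda_v\,\langle v(A)\rangle,$$
$$\widehat g:=\sum_Y\overline{\partial T^*/\partial z_Y}(B_0)\,\langle Y\rangle=\sum_{v\in\mathcal U'}\widehat\mu_v\,\langle v(B)\rangle,$$
with $\widehat\lambda_v\in\widehat\Gamma$ and $\widehat\mu_v\in\widehat\Delta$.

The values $v(A)$ and $v(B)$ are posets, so no cancellation occurs in the right-hand sums. Thus $\widehat f$ and $\widehat g$ are nonzero. They are homogeneous of weight zero. By (5), some $v\in\mathcal U'$ contains $x$. By (8), $\widehat g$ is not low.

**Step 2: a derivation.** Fix $E\in\mathcal E$ such that some $y_{E,F}$ occurs in $B$. Define
$$\delta:\widehat R\to\widehat R[\mathcal M],\qquad\delta r=\sum_{F\in\mathcal M}\frac{\partial r}{\partial y_{E,F}}\,\langle F\rangle.$$
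This is an $R$-linear derivation, and $\delta B\ne0$.

By (7), $\delta A$ and $\delta B$ are low. By (3), so are $\delta\alpha$, $\delta\beta$ and $\delta\gamma$. Differentiating (10) shows that
$$\alpha\,\delta f-\beta\,\delta g=\delta\gamma-f\,\delta\alpha+g\,\delta\beta\quad\text{is low}.\tag{11}$$
Here $\alpha,\beta,f,g$ act as scalars from $\widehat R$.

The chain rule and Lemma 1 give
$$\delta f=\sum_Y\frac{\partial T}{\partial z_Y}\Big|_A\,\delta(A^Y),\qquad\delta(A^Y)=\sum_F\psi_Y\Bigl(\frac{\partial A}{\partial y_{E,F}}\Bigr)\langle FY\rangle.\tag{12}$$
Thus $\delta A=0$ implies $\delta f=0$. If $\delta A\ne0$, part 1 of Lemma 3 gives $\operatorname{in}\delta(A^Y)=\langle Y\rangle\operatorname{in}\delta A$. All these initial forms have the same weight. Using (9) and $\widehat f\ne0$, we obtain the first formula below. The second is proved in the same way.
$$\operatorname{in}\delta f=\widehat f\,\operatorname{in}\delta A\quad(\text{if }\delta A\ne0),\qquad\operatorname{in}\delta g=\widehat g\,\operatorname{in}\delta B.\tag{13}$$

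**Step 3: comparing initial forms.** Put $\widehat\beta=\operatorname{in}\beta\cdot\operatorname{in}\delta B$. This is nonzero and low. By (13), $\operatorname{in}(\beta\,\delta g)=\widehat\beta\,\widehat g$, which is not low. Hence $\beta\,\delta g$ is not low. By (11), neither is $\delta f$.

In particular, $\delta A\ne0$. Also, $\delta(A^Y)$ is low for $Y\in\mathcal M_n$, by (7) and (12). So some $z_Y$ with $Y\notin\mathcal M_n$ occurs in $T$. The coefficient of this $\langle Y\rangle$ in $\widehat f$ belongs to $\widehat\Gamma$, and is therefore nonzero. Thus $\widehat f$ is not low.

Put $\widehat\alpha=\operatorname{in}\alpha\cdot\operatorname{in}\delta A$, which is nonzero and low. Then $\operatorname{in}(\alpha\,\delta f)=\widehat\alpha\,\widehat f$ is not low.

If $\widehat\alpha\widehat f$ and $\widehat\beta\widehat g$ had different weights, one of them would be, up to sign, the initial form of the low element (11). This is impossible. So their weights agree, and their difference is a homogeneous part of (11). Therefore
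$$\widehat\alpha\sum_{v\in\mathcal U'}\widehat\lambda_v\langle v(A)\rangle-\widehat\beta\sum_{v\in\mathcal U'}\widehat\mu_v\langle v(B)\rangle\ \in\ \widehat R[\mathcal M_n].$$
This is (10) for $\mathcal U'$, over the coefficient ring $\widehat R$. ∎

### 4.2. Depth two

**Lemma 8.** *If some set $\mathcal U$ of depth $2$ is linked, then $A=B$.*

*Proof.* Let $p$ be the greatest, under eventual dominance, of the polynomials $p_u$ with $u\in\mathcal U$. By Lemma 4, its degree $e$ is at least $1$, and $\deg T=p(A)$ and $\deg T^*=p(B)$. By (6),
$$\ell(f)=a\,p(A),\qquad\ell(g)=b\,p(B).$$

We have $\ell(\beta g)\ge b\,p(B)$. The right side has rank greater than $n$, by (8) and (1). If $\gamma\ne0$, then $\ell(\gamma)$ has rank at most $n$, so $\ell(\gamma)<\ell(\beta g)$. Whether or not $\gamma=0$, the equation $\alpha f=\beta g+\gamma$ now gives $\ell(\alpha f)=\ell(\beta g)$. That is,
$$a\,p(A)=b\,p(B)+\nu,\qquad\nu=\ell(\beta)-\ell(\alpha).\tag{14}$$
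Since $\alpha,\beta\in R[\mathcal M_n]$, part 3 of Lemma 2 shows that
$$\nu=0\quad\text{or}\quad\operatorname{rk}\nu<n.\tag{15}$$

Apply $\ell$ once more. We have $\ell(p(A))=ea$ and $\ell(p(B))=eb$. If $\nu\ne0$, then $\operatorname{rk}\ell(\nu)<n=\operatorname{rk}b$, so $\ell(\nu)<b\le\ell(b\,p(B))$. Thus (14) gives $\ell(a)+ea=\ell(b)+eb$, or
$$e(a-b)=\ell(b)-\ell(a).\tag{16}$$

Suppose that $\ell(a)\ne\ell(b)$. Then $\ell(a-b)=\max(\ell(a),\ell(b))>0$. Part 3 of Lemma 2 and (4) give
$$\operatorname{rk}(a-b)>\operatorname{rk}\max(\ell(a),\ell(b))\ge\operatorname{rk}\bigl(\ell(b)-\ell(a)\bigr),$$
contradicting (16). So $\ell(a)=\ell(b)$, and (16) gives $a=b$.

Equation (14) now reads $b\,(p(A)-p(B))=\nu$. A nonzero multiple of $b$ has rank at least $n$, so (15) forces $p(A)=p(B)$. A nonconstant polynomial with nonnegative integer coefficients is strictly increasing on the positive elements of an ordered ring. Hence $A=B$. ∎

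*Proof of Proposition 6.* The set $\{t\}$ is linked: take $R=\mathbb Q$, let both cones be the positive rationals, and put $\lambda_t=\mu_t=\alpha=1$ and $\beta=c$. Apply Lemma 7 exactly $d(t)-2$ times. By (5), we obtain a linked set of depth $2$. Lemma 8 gives $A=B$. ∎

*Proof of Theorem A.* Let $t(A)=t(B)$. If $X$ is an antichain, so is $t(X)$. If $X$ has positive height, then $\ell(t(X))>0$ by (6), so $t(X)$ has positive height. Hence $A$ and $B$ are both antichains or both have positive height.

On antichains, the three operations are the usual operations on positive integers. By induction, an admissible term containing $x$ is strictly increasing on the positive integers. So $A=B$ in this case.

Now let $A$ and $B$ have positive height. If $d(t)=1$, then $t$ acts as a nonconstant polynomial over $\mathbb N$, which is strictly increasing on the positive elements of $\Lambda$. If $d(t)\ge2$, apply Proposition 6. ∎

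## 5. Proof of Theorem B

Testing a candidate $B$ by comparing $t(B)$ with the input would require an isomorphism test on $N$ elements. We instead use an invariant whose components have only $(\log N)^{O(1)}$ elements, and prove that it still determines $A$. Logarithms are to base $2$.

Every exponential term has the form $t=(\cdots(x^{t_1})^{t_2}\cdots)^{t_k}$, where $k\ge0$ and the $t_i$ are exponential terms. Put $G_t=t_1\times\dots\times t_k$, with $G_x=1$. For $k\ge1$, put $S_t=G_{t_1}+\dots+G_{t_k}$. Then
$$t(X)=X^{G_t(X)},\qquad G_t(X)=X^{S_t(X)}.\tag{17}$$

### 5.1. A complete invariant

We use Grätzer's averaged logarithm [11, §3]. Logarithms of this kind go back to Duffus and Rival [4].

For an interval $I$, let $J(I)$ be the dual of the subposet of elements having exactly one lower cover in $I$. It may be empty. Let $\operatorname{Av}X\in\mathbb Q[\mathcal M]$ be the average of $J(I)$ over all intervals $I$ of $X$ of height $h(X)$.

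The rules $\operatorname{Av}(X/m)=\operatorname{Av}X$ and $h(X/m)=h(X)$, for positive integers $m$, extend $\operatorname{Av}$ and $h$ to all nonzero $f\in\mathbb Q[\mathcal M]$ with nonnegative coefficients. Grätzer proves the following for such $f,g$ and for posets $X,Y$.

**(F4)** $\operatorname{Av}(fg)=\operatorname{Av}f+\operatorname{Av}g$ and $\operatorname{Av}(X^Y)=Y\operatorname{Av}X$. If $h(f)=0$, then $\operatorname{Av}f=0$. Otherwise $\operatorname{Av}f$ is nonzero and has smaller height than $f$.

By definition, $\operatorname{Av}f$ depends only on the terms of $f$ of greatest height. So, as in [11],
$$\operatorname{Av}(kf+\operatorname{Av}f)=\operatorname{Av}f\qquad(k\ge1).\tag{18}$$

Also, $\operatorname{Av}f$ is a convex combination of elements $\operatorname{Av}K$ with $K\in\mathcal M$ occurring in $f$. Each $\operatorname{Av}K$ is the sum of $\operatorname{Av}D$ over the indecomposable factors $D$ of $K$. By (F4), for $r\ge1$,
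$$\operatorname{rk}f\le r\quad\Longrightarrow\quad\operatorname{rk}\operatorname{Av}f<r.\tag{19}$$

We need a second family of logarithms. Call an irreducible polynomial in $\mathbb Q[\mathcal M]$ *reduced* if the indices $F$ of the variables $y_{E,F}$ occurring in it have greatest common divisor $1$ in $\mathcal M$. Choose one reduced irreducible from each class of scalar multiples.

An injective renaming of variables preserves and reflects irreducibility. So every irreducible polynomial is, up to a scalar, $\psi_Y\pi$ for a unique $Y\in\mathcal M$ and a unique chosen $\pi$. For $f\ne0$, put
$$L_\pi(f)=\sum_{Y\in\mathcal M}(\text{multiplicity of }\psi_Y\pi\text{ in }f)\;Y.$$
By unique factorization, the values $L_\pi(f)$ determine $f$ up to a rational scalar. Furthermore, using (2),
$$L_\pi(fg)=L_\pi(f)+L_\pi(g),\qquad L_\pi(X^Z)=Z\,L_\pi(X).$$
If $\psi_Y\pi$ divides $f$, then $Y$ divides some $F$ for which a variable $y_{E,F}$ occurs in $f$. By (3), property (19) therefore holds for $L_\pi$ too.

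**Proposition 9.** *Let $t\ne x$ be an exponential term, and let $A$ and $B$ have positive height. If $\operatorname{Av}t(A)=\operatorname{Av}t(B)$, then $A=B$.*

*Proof.* Write $G=G_t$, $S=S_t$, $\alpha=\operatorname{Av}A$ and $\beta=\operatorname{Av}B$. The hypothesis says
$$\alpha\,G(A)=\beta\,G(B).\tag{20}$$
Let $L$ be $\operatorname{Av}$ or any $L_\pi$. Applying $L$ to (20) and using (17) gives
$$L(A)S(A)-L(B)S(B)=L(\beta)-L(\alpha).\tag{21}$$

Suppose first that every $t_i$ is $x$, so that $S=k$. Here we follow [11]. Equation (21) gives $k\alpha+\operatorname{Av}\alpha=k\beta+\operatorname{Av}\beta$. By (18), $\operatorname{Av}\alpha=\operatorname{Av}\beta$, and hence $\alpha=\beta$. Then (20) gives $A^k=B^k$, so $A=B$.

Otherwise, assume by symmetry that $r:=\operatorname{rk}B\ge\operatorname{rk}A$. Note that $r\ge1$. One summand of $S(B)$ is $B^Z$ for some nonzero $Z\in\mathcal P$. By Lemma 1, every $\psi_YB$ has rank at least $r$, and hence so does $B^Z$. The summands of $S(B)$ are posets, so $\operatorname{rk}S(B)\ge r$.

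By (19), the elements $L(A)$, $L(B)$ and the right side of (21) all have rank less than $r$. Eliminate $S(A)$ between (21) for $\operatorname{Av}$ and (21) for $L_\pi$. We find that
$$\bigl(\beta L_\pi(A)-\alpha L_\pi(B)\bigr)\,S(B)$$
has rank less than $r$. By (1), $\beta L_\pi(A)=\alpha L_\pi(B)$.

Combining this with (20) and cancelling $\alpha\ne0$ gives $L_\pi(A)G(A)=L_\pi(B)G(B)$. That is, $L_\pi(t(A))=L_\pi(t(B))$ for every $\pi$. So $t(A)$ is a nonzero rational multiple of $t(B)$. Since $d(t)\ge2$, Proposition 6 applies. ∎

### 5.2. Size estimates

The next lemma uses a familiar count of isotone maps by levels; compare [5].

**Lemma 10.** *Let $A$ range over the posets of positive height.*

1. *For every poset $Z$, we have $|A^Z|\le(|Z|+1)\log\bigl|A^{(A^Z)}\bigr|$.*
2. *For every exponential term $t$ there is a constant $C$, independent of $A$, with $|G_t(A)|\le C\log^2|t(A)|$.*

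*Proof.* 1. Let $a_0<\dots<a_h$ be a longest chain of $A$, and put $Y=A^Z$. Partition $Y$ by the heights of its elements into $|Z|h+1$ antichains, called levels. Group the levels into $h$ consecutive nonempty blocks, each of at most $|Z|+1$ levels. Choose a largest level in each block.

In block $i$, send the levels before the chosen one to $a_{i-1}$ and those after it to $a_i$. Send the elements of the chosen level arbitrarily into $\{a_{i-1},a_i\}$. All these maps are isotone, and there are at least $2^{|Y|/(|Z|+1)}$ of them.

2. The assertion is clear for $t=x$. Otherwise put $g=|G_t(A)|$, so that $2\le|t_i(A)|\le g$ for all $i$. By induction,
$$|S_t(A)|+1\le C'\log^2g\le C''\sqrt g$$
for constants depending only on $t$. Part 1 with $Z=S_t(A)$ gives $g\le C''\sqrt g\,\log|t(A)|$, as required. ∎

For $t\ne x$, constant maps and the height formula (F2) also give
$$|A|\le|G_t(A)|\le|t(A)|.\tag{22}$$

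### 5.3. The algorithm

We use two known algorithms.

**(F5)** Isomorphism of $m$-vertex graphs, and hence of $m$-element posets, can be decided in time $\exp((\log m)^{O(1)})$ (Babai [1]).

**(F6)** The prime factorization of a weakly connected digraph under the Cartesian product can be computed in polynomial time (Feigenbaum [9]).

The Hasse digraph of a product of posets is the Cartesian product of their Hasse digraphs. Conversely, a Cartesian factorization of a Hasse digraph gives a product decomposition of the poset, by passing to reachability orders. So (F6) factors a connected poset into indecomposables in polynomial time.

*Proof of Theorem B.* Let $P\cong t(A)$ have $N$ elements. We may assume $t\ne x$.

If $P$ is an antichain, then $A$ is an antichain with at most $N$ elements. Find its size by evaluating $t$ at $1,\dots,N$, abandoning an evaluation as soon as a value exceeds $N$.

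Now let $P$, and hence $A$, have positive height. Choose $C\ge2$ so that part 2 of Lemma 10 holds for $t$ and all its subterms. Put $M=C\log^2N$. Then $|A|\le|G_t(A)|\le M$.

By inspecting the at most $N^2$ intervals of $P$, compute $\operatorname{Av}P$ as a list of connected posets with rational coefficients. Since $\operatorname{Av}P=G_t(A)\operatorname{Av}A$, each poset in the list has at most $M^2$ elements. By (F5), an isomorphism test at this size takes time
$$\exp((\log\log N)^{O(1)})\le N^{O(1)}.$$
So we can collect like terms in such lists, and compare two lists, in polynomial time.

**Case 1: $t=x^x$.** Put $\alpha=\operatorname{Av}A$. We know $\operatorname{Av}P=\alpha A$. Two further applications of $\operatorname{Av}$, each computed directly from the definition, give $\alpha+\operatorname{Av}\alpha$ and then $\operatorname{Av}\alpha$, by (F4) and (18). Subtraction gives $\alpha$, as in [11].

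Use (F6) to factor all connected posets occurring in $\alpha A$ and $\alpha$, and use (F5) to identify isomorphic factors. Both elements are now explicit polynomials in the variables $D\in\mathcal I$.

Divide $\alpha A$ by $\alpha$ using a lexicographic monomial order. The division is exact, and each step produces one term of the quotient $A$. There are therefore at most $|A|$ steps. Output the corresponding sum of products.

**Case 2: $t\ne x^x$.** Put $M'=C\log^2M$. Consider the terms $t_i$, the terms obtained by decomposing each $t_i$ in the same way, and so on. For each such term $s\ne x$, (22) and Lemma 10 give
$$|s(A)|\le M,\qquad|A|\le|G_s(A)|\le M'.\tag{23}$$

We claim that $|A|^2\le C_1\log N$ for a constant $C_1$ depending only on $t$.

- If $k=1$, then $t_1\ne x$, and the claim follows from $|A|\le M'$.
- If $k\ge2$, then projection and evaluation give an isotone surjection $G_t(A)\to A\times A$. Hence $N\ge|A^{A\times A}|$. Part 1 of Lemma 10, with $Z=1+1$, gives $|A|^2\le3\log N$.

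Enumerate all labelled posets $B$ of positive height with $|B|^2\le C_1\log N$. There are $N^{O(1)}$ of them.

For each $B$, compute $G_t(B)$ from the innermost terms outwards. Discard $B$ as soon as it violates one of the bounds (23) or the bound $|G_t(B)|\le M$. Each power $s(B)=B^{G_s(B)}$ that we form has base and exponent of size at most $M'$. It can be found by trying at most $(M')^{M'}\le N^{O(1)}$ maps.

For each remaining $B$, test whether
$$G_t(B)\operatorname{Av}B=\operatorname{Av}P.$$
All connected posets involved have at most $M^2$ elements, so the test takes polynomial time. A copy of $A$ is never discarded and passes the test. By Proposition 9, every candidate that passes is isomorphic to $A$. Output any such candidate. ∎
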